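# A Silver dichotomy for Hausdorff dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marks, Rossegger and Slaman proved that every countable Borel equivalence relation on $\mathbb R^n$ is smooth on a closed set of Hausdorff dimension $n$. We prove this for every analytic equivalence relation, with no restriction on the size of the classes. If all classes are Lebesgue null, there is a compact set of dimension $n$ consisting of pairwise inequivalent points. For a Borel equivalence relation on an analytic subset of any complete separable metric space, we compute the largest dimension of a $\sigma$-compact set of pairwise inequivalent points. We also determine exactly which gauge measures on $2^\omega$ have the property that every Borel equivalence relation is smooth on a closed set of positive measure.

## 1. Introduction

Write $\dim$ for Hausdorff dimension, with $\dim\emptyset=0$. A *gauge* is a nondecreasing right-continuous function $g:[0,\infty)\to[0,\infty)$ vanishing exactly at $0$, and $H^g$ is its Hausdorff measure. We give $2^\omega$ the usual metric, in which a cylinder $[\sigma]$ has diameter $2^{-|\sigma|}$.

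Let $E$ be an equivalence relation. A *transversal* will always mean a partial transversal, that is, a set of pairwise inequivalent points. The saturation of a set $A$ is $[A]_E$. We call $E$ *smooth* on $A$ if some Borel $f:A\to2^\omega$ satisfies $xEy\iff f(x)=f(y)$ for $x,y\in A$.

### Previous results

Marks, Rossegger and Slaman [MRS] proved the following.

- Every **countable** Borel equivalence relation on $\mathbb R^n$ is smooth on a closed subset of $[0,1]^n$ of dimension $n$.
- If $g(r)/r\to\infty$ as $r\to0$, then every **locally countable** Borel quasi-order on $2^\omega$ has a closed antichain of positive $H^g$-measure. This includes countable Borel equivalence relations.

To my knowledge these are the strongest general results of this kind. Later work of Song and Yu [SY] and of Liu [Li] concerns two particular locally countable orders: maximal antichains of nonzero hyperdegrees, respectively Turing degrees, have dimension one.

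For relations with uncountable classes, the theorems of Silver [Si] and Mycielski [My] give perfect transversals, but no bound on their dimension. Denson, Pramanik and Zahl [DPZ] treat relations on $\mathbb R^n$ that are countable unions of compact sets of lower Minkowski dimension at most $\alpha$, where $\alpha\ge n$. They obtain independent sets of dimension $2n-\alpha$, which is full only when $\alpha=n$. See [KSZ] for canonization theorems with respect to other notions of largeness.

### New results

We remove the countability hypothesis, and weaken "Borel" to "analytic".

**Theorem 1.** *Let $X=[0,1]^n$, or let $X=2^\omega$ and $n=1$. Let $E$ be an analytic equivalence relation on $X$. Then countably many classes cover Lebesgue-almost all of $X$, or $E$ has a compact transversal of dimension $n$.*

*In particular, there is a compact set of dimension $n$ on which $E$ is equality or has a single class. So every analytic equivalence relation on $\mathbb R^n$ is smooth on a compact set of dimension $n$.*

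For example, a proper analytic subgroup $G$ of $\mathbb R^n$ is null by Steinhaus's theorem. Hence some compact $K$ of dimension $n$ satisfies $(K-K)\cap G=\{0\}$, even if $\dim G=n$.

Theorem 1 is a case of a theorem about arbitrary analytic sets. Put
$$\tau(E)=\sup\{\dim K: K\text{ is a compact transversal of }E\}.$$
A nonzero finite measure $\mu$ is *$s$-Frostman* if, for some $C$, all open balls satisfy $\mu(B(x,r))\le Cr^s$.

**Theorem 2.** *Let $X$ be a nonempty analytic subset of a complete separable metric space $(M,d)$, and let $E$ be an analytic equivalence relation on $X$.*

*(a) $\dim X=\max\{\tau(E),\ \sup_{x}\dim[x]_E\}$.*

*(b) If $s>0$ and $X$ carries an $s$-Frostman measure vanishing on every class, then $\tau(E)\ge s$.*

*(c) If $E$ is relatively Borel in $X^2$, then*
$$\tau(E)=\min\{\dim(X\setminus[D]_E): D\subseteq X\text{ countable}\}.$$

*(d) Some $\sigma$-compact transversal has dimension $\tau(E)$. If $X$ is compact, some compact transversal does.*

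Part (c) is the dichotomy of the title. For Borel $E$ and $s\ge0$, exactly one of the following holds: countably many classes cover $X$ up to a set of dimension at most $s$, or there is a compact transversal of dimension greater than $s$.

The gauge statement of [MRS] does not extend to all Borel relations. We find its exact range of validity.

**Theorem 3.** *For a gauge $g$, the following are equivalent.*

*(i) There is $s<1$ such that $g(r)\ge r^s$ for all sufficiently small $r>0$.*

*(ii) Every analytic equivalence relation on $2^\omega$ is smooth on some compact set of positive $H^g$-measure.*

*(iii) Every $K_\sigma$ equivalence relation on $2^\omega$ is smooth on some analytic set of positive $H^g$-measure.*

The gauge statement does extend to relations Borel reducible to countable ones, and it holds inside any sufficiently large analytic set.

**Theorem 4.** *Let $g,h$ be gauges with $h(r)/g(r)\to0$ as $r\to0$. Let $X\subseteq2^\omega$ be analytic with $H^h(X)>0$. Let $f:X\to2^\omega$ be Borel, and let $R\subseteq(2^\omega)^2$ be Borel with every section $R_y=\{z:(y,z)\in R\}$ countable. Then there is a compact $K\subseteq X$ with $H^g(K)>0$ such that either*

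- *$f$ is constant on $K$, or*
- *$f(x)\ne f(x')$ and $(f(x),f(x'))\notin R$ for all distinct $x,x'\in K$.*

The gauge theorem of [MRS] is the case where $X=2^\omega$, $h(r)=r$, $f$ is the identity, and $R$ is the reverse of the quasi-order.

### Method

We thin a measure $\mu$ by fractal percolation of codimension $t$. For $t=0$, the thinned measure can trivially be transported along $E$ into $\mu$. Once $t$ exceeds the dimensions of the classes, no part of it can. We show that whenever transport is almost surely impossible, the thinned measure lives on a transversal.

We therefore stop just before transport fails, and transport only the last small increment of thinning. This costs arbitrarily little dimension and makes $E$ smooth almost everywhere. A second random construction handles the smooth case with no further loss.

## 2. Tools

Measures are finite Borel measures, completed. A set *carries* a measure if its complement is null. The $s$-energy of $\mu$ is $I_s(\mu)=\iint d(x,y)^{-s}\,d\mu\,d\mu$. We use the following known results.

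**(T1)** An $s$-Frostman measure has finite $u$-energy for $0<u<s$. If $s>0$ and $\mu$ is $s$-Frostman or has finite $s$-energy, then $\mu$ has no atoms, and sets of positive $\mu$-measure have dimension at least $s$ [Mat, Ch. 8].

**(T2)** If $A\subseteq M$ is analytic and $\dim A>s>0$, then some compact $Z\subseteq A$ is bi-Lipschitz equivalent to an ultrametric space and carries an $s$-Frostman measure. By increasing $s$ slightly, we may also require the measure to have finite $s$-energy.

This combines two theorems. Howroyd [Ho] gives an $s'$-Frostman probability $\mu$ on a compact subset of $A$, for any $s'<\dim A$. For each $\varepsilon\in(0,1)$, Mendel and Naor [MN, Theorem 1.1] then give a compact subset that is bi-Lipschitz equivalent to an ultrametric space and carries a probability $\nu$ with $\nu(B(x,r))\le\mu(B(x,C_\varepsilon r))^{1-\varepsilon}$.

**(T3)** If $A\subseteq2^\omega$ is analytic and $H^g(A)>0$, then a compact subset of $A$ carries a nonzero $\mu$ with $\mu[\sigma]\le g(2^{-|\sigma|})$ for all $\sigma$. This is Frostman's lemma for analytic sets; see [Ca, §II] and [Ro, Ch. 2].

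**(T4)** (Mycielski [My].) If $\mu$ has no atoms and $(\mu\times\mu)(E)=0$, then every set of positive $\mu$-measure contains a Cantor set that is a transversal.

**(T5)** (Silver [Si].) A relatively Borel equivalence relation with uncountably many classes on an analytic set has a Cantor transversal. This follows from the usual statement by pulling back along a continuous surjection from $\omega^\omega$.

From [Kec] we use the universal measurability of analytic sets, the Jankov–von Neumann and Lusin–Novikov theorems, and Choquet's capacitability theorem. We also use that, for analytic $A$, the set of triples $(m,x,r)$ with $m$ a probability and $m(A_x)>r$ is analytic [Kec, 29.26].

The next lemma is the $L^2$ case of Kahane's theory of random measures [Ka].

**Lemma 5.** *Let $\rho$ be a measure on a compact metric space $Z$, and let $(\mathcal F_n)$ be a filtration of finite $\sigma$-algebras. Let $Q_n$ be random nonnegative continuous functions on $Z$ such that each $(Q_n(z))_n$ is an $(\mathcal F_n)$-martingale of mean $1$. Suppose that for all $n$,*
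$$\mathbb E\,Q_n(z)Q_n(z')\le\kappa(z,z'),\qquad\text{where }\kappa\in L^1(\rho\times\rho).$$
*Then almost surely $Q_n\rho$ converges weakly to a random measure $Q\rho$. The integrals of each continuous function also converge in $L^2$. Moreover:*

*(a) $\mathbb E\,(Q\rho)(B)=\rho(B)$ for Borel $B$. Hence any fixed set carrying $\rho$ almost surely carries $Q\rho$. If $\rho\neq0$, then $Q\rho\ne0$ with positive probability.*

*(b) For lower semicontinuous $\phi:Z^2\to[0,\infty]$,*
$$\mathbb E\iint\phi\,d(Q\rho)\,d(Q\rho)\le\iint\phi\,\kappa\,d\rho\,d\rho .$$

*Proof.* For $\psi\in C(Z)$, the martingale $\int\psi Q_n\,d\rho$ has second moment at most $\|\psi\|_\infty^2\iint\kappa\,d\rho\,d\rho$. So it converges almost surely and in $L^2$. Using a countable dense set of functions $\psi$ that includes $1$ gives almost sure weak convergence. The two sides of (a) are measures with the same integrals of continuous functions, so they are equal. Part (b) follows from weak convergence of the product measures, lower semicontinuity and Fatou's lemma. ∎

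For measures $\alpha,\beta$, write $\alpha\perp_E\beta$ if they are carried by Borel sets $A,B$, respectively, with $(A\times B)\cap E=\emptyset$. The marginals of a measure $\pi$ on a product are denoted $\pi_1,\pi_2$. The next lemma is a form of Kellerer's duality theorem [Kel]. We include a proof.

**Lemma 6.** *Let $Z$ be compact metric, let $E\subseteq Z^2$ be analytic, and let $\alpha,\beta$ be measures on $Z$. Then $\alpha\not\perp_E\beta$ if and only if $E$ carries a nonzero measure $\pi$ with $\pi_1\le\alpha$ and $\pi_2\le\beta$. Consequently, $\perp_E$ is a coanalytic relation on measures.*

*Proof.* The "if" direction is clear. For the converse and $R\subseteq Z^2$, let $c(R)$ be the infimum of $\|u\|_{L^2(\alpha)}+\|v\|_{L^2(\beta)}$ over *admissible* pairs. These are pairs of Borel functions $u,v:Z\to[0,1]$ with $u(x)+v(y)\ge1$ on $R$.

We check that $c$ is a Choquet capacity. It is finite and monotone. Suppose $R_n\uparrow R$, and take admissible pairs for $R_n$ of cost at most $c(R_n)+1/n$. By weak compactness and Mazur's lemma, a sequence of convex combinations of later and later pairs converges in norm and almost everywhere. Its pointwise upper limits form an admissible pair for $R$. Thus $c(R)=\sup_n c(R_n)$.

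Given an admissible pair $(u,v)$ for $R$, the Vitali–Carathéodory theorem gives lower semicontinuous $u'>u$ and $v'>v$ with nearly the same norms. Their truncations at $1$ are admissible for the open set $\{u'(x)+v'(y)>1\}\supseteq R$. So $c$ is outer regular, and is a capacity.

If $c(E)=0$, take admissible pairs $(u_n,v_n)$ with summable costs. Then the sets $\{u_n\to0\}$ and $\{v_n\to0\}$ witness $\alpha\perp_E\beta$. So if $\alpha\not\perp_E\beta$, Choquet's theorem gives a compact $K\subseteq E$ with $c(K)>0$. Define a sublinear functional on $C(K)$ by
$$p(\psi)=\inf\Big\{\int u\,d\alpha+\int v\,d\beta:\ u,v\ge0\text{ Borel},\ u(x)+v(y)\ge\psi(x,y)\text{ on }K\Big\}.$$
Since $\|u\|_2^2\le\|u\|_1$ when $0\le u\le1$, truncation shows that $p(1)>0$. By Hahn–Banach there is a linear $\Lambda\le p$ with $\Lambda(1)=p(1)$. It is positive, because $p(\psi)=0$ for $\psi\le0$. The measure $\pi$ representing $\Lambda$ is nonzero. Testing against nonnegative continuous functions of one coordinate gives $\pi_1\le\alpha$ and $\pi_2\le\beta$.

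Finally, being carried by $E$ is an analytic condition on $\pi$, and the marginal inequalities are closed conditions. This gives the last assertion. ∎

In Sections 3–5, $X$, $M$ and $E$ are as in Theorem 2.

## 3. The smooth case

The following construction is a randomized relative of the trees used in [MRS]. Here the bits of $x$ are prescribed in terms of long initial segments of $f(x)$.

**Construction.** Let $Z$ be compact metric. Let $e,f:Z\to2^\omega$ be continuous, with $e$ injective. Let $\mu\ne0$ be a measure on $Z$ vanishing on each fibre of $f$. Given integers $b_0<b_1<\cdots$, put
$$D_k=\{(x,x'):f(x){\restriction}b_k=f(x'){\restriction}b_k\}.$$
By choosing $b_k$ large, we can make the integral over $D_k$ of any given function in $L^1(\mu\times\mu)$ as small as we wish.

Let $\xi_{k,w}$, for $k\ge0$ and $w\in2^{b_k}$, be independent and uniform on $\{0,1,2,3\}$. Define
$$W_k(x)=4\cdot\mathbf 1\big[\xi_{k,f(x)\restriction b_k}=e(x)(k)\big],\qquad Q_n=\prod_{k<n}W_k,\qquad S=\bigcap_n\{Q_n>0\}.$$
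The set $S$ is compact. On $S$, the value $f(x)$ determines every bit of $e(x)$. Hence **$f$ is injective on $S$**.

Off $D_k$, the variables $W_k(x)$ and $W_k(x')$ are independent. On $D_k$, their product has mean at most $4$. Since the sets $D_k$ decrease,
$$\mathbb E\,Q_n(x)Q_n(x')\le\kappa(x,x'):=1+3\sum_k4^k\mathbf 1_{D_k}(x,x').\tag{1}$$
So Lemma 5 applies when the $b_k$ grow fast enough. The limit $Q\mu$ is carried by $S$, because the sets $\{Q_n>0\}$ are clopen and decreasing.

**Lemma 7.** *Let $s>0$ and let $\mu\ne0$ have finite $s$-energy. Suppose $\mu$ vanishes on every class and is carried by $[T]_E$ for a Borel transversal $T$. Then $\tau(E)\ge s$.*

*Proof.* Fix a Borel injection $e:M\to2^\omega$. For $x\in[T]_E$, let $f(x)=e(y)$, where $y$ is the point of $T$ equivalent to $x$. For Borel $B$, the set $f^{-1}(B)=[T\cap e^{-1}(B)]_E$ is analytic, so $f$ is measurable. By Lusin's theorem, we may restrict $\mu$ to a compact $Z\subseteq[T]_E$ of positive measure on which $e$ and $f$ are continuous. On $Z$, the fibres of $f$ are exactly the classes.

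Run the construction with $\iint_{D_k}(1+d^{-s})\,d\mu\,d\mu\le8^{-k}$. By (1) and Lemma 5, $\mathbb E\,I_s(Q\mu)<\infty$, and $Q\mu\ne0$ with positive probability. By (T1), for some outcome the compact transversal $S$ has dimension at least $s$. ∎

For $s>0$, let $L_s$ be the union of the classes that carry an $s$-Frostman measure. By (T2), every class outside $L_s$ has dimension at most $s$.

**Lemma 8.** *The set $L_s$ is analytic. If it contains a Cantor transversal $P$, then $\tau(E)\ge s$.*

*Proof.* The probabilities that are $s$-Frostman with a given constant form a closed set. Thus
$$\{(x,m):x\in X,\ m\text{ is an $s$-Frostman probability},\ m([x]_E)=1\}$$
is analytic, and so is its projection $L_s$.

By Jankov–von Neumann, choose such a measure $m_x$ for each $x\in P$, in a universally measurable way. Take a nonatomic probability $p$ on $P$. There is a compact $P_0\subseteq P$ with $p(P_0)>0$ on which $x\mapsto m_x$ is continuous and the measures $m_x$ have a common Frostman constant.

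Then $\mu=\int_{P_0}m_x\,dp(x)$ is $s$-Frostman and is carried by $[P]_E$. It vanishes on each class, since a class contains at most one point of $P$. By (T1) and Lemma 7, $\tau(E)\ge u$ for every $u<s$. ∎

## 4. Percolation and transport

Let $Z\subseteq X$ be compact and bi-Lipschitz equivalent to an ultrametric space. A bi-Lipschitz change of metric affects neither dimension nor finiteness of energies. After rescaling and rounding up distances, we may therefore assume that $d$ is an ultrametric on $Z$ with values in $\{0\}\cup\{2^{-n}:n\ge0\}$.

Let $\mathcal P_n$ be the finite clopen partition of $Z$ into closed balls of radius $2^{-n}$. Call its members the *level-$n$ cells*.

For $t\ge0$, *$t$-percolation* retains each pair $(n,C)$, with $n\ge1$ and $C\in\mathcal P_n$, independently with probability $2^{-t}$. Set $Q_n(x)=2^{tn}$ if the cells containing $x$ at levels $1,\dots,n$ are all retained, and $Q_n(x)=0$ otherwise. The *limit set* is the compact set $S=\bigcap_n\{Q_n>0\}$. The use of these sets to detect dimension goes back to Hawkes [Ha] and Lyons [Ly].

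Points at distance $2^{-k}$ share their cells exactly through level $k$. Hence, for $t>0$,
$$\mathbb E\,Q_n(x)Q_n(y)\le d(x,y)^{-t}.\tag{2}$$
For $t=0$ we have $Q_n\equiv1$.

**Lemma 9.** *Consider $t$-percolation on $Z$.*

*(a) If $\rho$ is a measure on $Z$ with $I_s(\rho)<\infty$, where $s>t$, then $Q\rho$ exists, is carried by $S$, and almost surely has finite $(s-t)$-energy.*

*(b) Suppose every class meets $Z$ in a set of dimension less than $t$. Then for each fixed measure $\theta$ on $M$, almost surely $\theta([S]_E)=0$.*

*(c) In (a), let $Q'_n$ come from an independent $\varepsilon$-percolation, where $t+\varepsilon<s$. Then $Q''_n=Q_nQ'_n$ comes from a $(t+\varepsilon)$-percolation, and almost surely $Q'_n(Q\rho)\to Q''\rho$ weakly.*

*Proof.* (a) This follows from (2) and Lemma 5, since $d\le1$.

(b) A set of dimension less than $t$ can be covered by cells $C_i\in\mathcal P_{n_i}$ with $\sum_i2^{-tn_i}$ arbitrarily small. The probability that $S$ meets $C_i$ is at most $2^{-tn_i}$. So for each $x$, almost surely $x\notin[S]_E$. Writing $\zeta$ for the outcome of the percolation, the set $\{(\zeta,x):x\in[S(\zeta)]_E\}$ is analytic. Apply Fubini's theorem.

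(c) For the first assertion, retain a cell when both percolations retain it. For the second, let $\mathcal G_n$ be generated by the whole first percolation and the first $n$ levels of the second. For $\psi\in C(Z)$ and $m\ge n$,
$$\int\psi\,Q'_nQ_m\,d\rho=\mathbb E\Big[\int\psi\,Q''_m\,d\rho\ \Big|\ \mathcal G_n\Big].$$
Let $m\to\infty$, using continuity of $Q'_n$ on the left and $L^2$ convergence on the right. This gives
$$\int\psi\,Q'_n\,d(Q\rho)=\mathbb E\Big[\int\psi\,d(Q''\rho)\ \Big|\ \mathcal G_n\Big].$$
By martingale convergence, the right side tends almost surely to $\int\psi\,d(Q''\rho)$. Apply this to a countable dense set of functions $\psi$. ∎

The next proposition is the main step.

**Proposition 10.** *Let $0<a<s$. Suppose $Z$ carries a nonzero measure $\mu$ with $I_s(\mu)<\infty$, and every class meets $Z$ in a set of dimension less than $a$. Then $\tau(E)\ge s$.*

*Proof.* We may replace $E$ by its restriction to $Z$. For $0\le t\le a$, let $\nu_t$ be the random measure obtained from $\mu$ by $t$-percolation. Call $t$ *separating* if $\nu_t\perp_E\mu$ almost surely. This event is measurable by Lemma 6.

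**Step 1: $0$ is not separating, and $a$ is separating.**

We have $\nu_0=\mu$, and $\mu\not\perp_E\mu$ because $E$ is reflexive. For $t=a$, the measure $\nu_a$ is carried by $S$, and $\mu([S]_E)=0$ almost surely by Lemma 9(b).

**Step 2: if $t$ is separating, then almost surely $\nu_t$ is carried by a Borel transversal.**

For $C\in\mathcal P_n$, let $\nu^C$ be the limit obtained from $\mu|_C$ by running only the levels greater than $n$ of the percolation, with a factor $2^t$ for each level. It exists by Lemma 5 and has mean $\mu|_C$. If $q_C$ is the constant value of $Q_n$ on $C$, then
$$\nu_t|_C=q_C\,\nu^C .$$
The event $q_C>0$ has positive probability and is independent of $\nu^C$. On this event, $\nu_t\perp_E\mu$ implies $\nu^C\perp_E\mu$. Therefore $\nu^C\perp_E\mu$ almost surely.

Let $C'\in\mathcal P_n$ be different from $C$. Any fixed Borel set carrying $\mu$ almost surely carries $\nu^{C'}$. So each fixed measure $\alpha$ with $\alpha\perp_E\mu$ satisfies $\alpha\perp_E\nu^{C'}$ almost surely. The random measures $\nu^C$ and $\nu^{C'}$ are independent, and $\perp_E$ is universally measurable. Fubini's theorem now gives $\nu^C\perp_E\nu^{C'}$ almost surely.

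Thus, almost surely, for every pair of distinct cells $C,C'$ of the same level there is a $\nu_t$-null Borel set outside which no point of $C$ is equivalent to a point of $C'$. Remove these countably many null sets from $Z$. Distinct points lie in distinct cells at some level, so what remains is a Borel transversal carrying $\nu_t$.

**Step 3: choosing a measure just below a transition.**

Put $\delta=s-a$. Let $\varepsilon=a/N$, with the integer $N$ so large that $\varepsilon<\delta$. By Step 1, there is $t\in\{0,\varepsilon,\dots,a-\varepsilon\}$ such that $t$ is not separating and $t+\varepsilon$ is separating.

Realize $(t+\varepsilon)$-percolation as in Lemma 9(c). With positive probability $\nu_t\not\perp_E\mu$. Almost surely $I_\delta(\nu_t)<\infty$, since $\delta\le s-t$. By Step 2 for $t+\varepsilon$, Lemma 9(c) and Fubini's theorem, we can therefore fix an outcome of the $t$-percolation for which $\eta=\nu_t$ has the following properties:

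1. $\eta\not\perp_E\mu$;
2. $I_\delta(\eta)<\infty$;
3. for almost every outcome of the $\varepsilon$-percolation, $Q'\eta$ is carried by a Borel transversal.

From now on only the $\varepsilon$-percolation is random. By property 2, Lemma 9(a) and (T1), the measure $Q'\eta$ almost surely has no atoms.

**Step 4: transport.**

By property 1 and Lemma 6, $E$ carries a nonzero measure $\pi$ with $\pi_1\le\eta$ and $\pi_2\le\mu$. Write points of $Z^2$ as $(y,x)$. Apply Lemma 5 to $\pi$ and the functions $(y,x)\mapsto Q'_n(y)$. By (2) we may take $\kappa=d(y,y')^{-\varepsilon}$, which is integrable by property 2. Call the limit $\pi'$.

Almost surely $\pi'$ is carried by $E$. Also $\pi'_1\le Q'\eta$, since $Q'_n\pi_1\le Q'_n\eta$ for all $n$. With positive probability $\pi'\ne0$.

Put $u=s(1-\varepsilon/\delta)$. By Lemma 5(b) and Hölder's inequality,
$$
\begin{aligned}
\mathbb E\,I_u(\pi'_2)&\le\iint d(x,x')^{-u}\,d(y,y')^{-\varepsilon}\,d\pi(y,x)\,d\pi(y',x')\\
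&\le I_s(\mu)^{1-\varepsilon/\delta}\,I_\delta(\eta)^{\varepsilon/\delta}<\infty .
\end{aligned}
$$
We can therefore fix an outcome with the following properties: $\pi'$ is nonzero and carried by $E$; $I_u(\pi'_2)<\infty$; and $\pi'_1$ has no atoms and is carried by a Borel transversal $T$.

Then $\pi'_2$ is carried by $[T]_E$. For every class $A$,
$$\pi'_2(A)=\pi'_1(A)=\pi'_1(A\cap T)=0.$$
Lemma 7, applied to $\pi'_2$, gives $\tau(E)\ge s(1-\varepsilon/\delta)$. Let $N\to\infty$. ∎

## 5. Proofs of Theorems 1 and 2

**Theorem 2(a).** Clearly $\dim X$ is at least the stated maximum. For the reverse inequality, we may assume $\sup_x\dim[x]_E<\dim X$. Take any $a,s$ with
$$\sup_x\dim[x]_E<a<s<\dim X.$$
By (T2) and Proposition 10, $\tau(E)\ge s$. Let $s\uparrow\dim X$. ∎

**Theorem 2(b).** Let $\mu$ be the given measure, and let $0<u<s$. By Fubini's theorem, $E$ is $(\mu\times\mu)$-null. If $\mu(L_u)>0$, then (T4) and Lemma 8 give $\tau(E)\ge u$.

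Otherwise, choose a compact $Y\subseteq X\setminus L_u$ with $\mu(Y)>0$. Then $\dim Y\ge s$, while all classes of $E|_Y$ have dimension at most $u$. Part (a), applied to $Y$, gives $\tau(E)\ge s$. In both cases $\tau(E)\ge u$. Let $u\uparrow s$. ∎

**Theorem 2(c).** If $D$ is countable, a transversal has only countably many points in $[D]_E$. So $\tau(E)\le\dim(X\setminus[D]_E)$. This settles the case $\tau(E)=\infty$.

Suppose $\tau(E)<u<\infty$. By Lemma 8 and (T5), $L_u=[D_u]_E$ for a countable set $D_u$. Since $E$ is relatively Borel, $X\setminus L_u$ is analytic. Its classes have dimension at most $u$, so part (a) gives $\dim(X\setminus L_u)\le u$. The set $D=\bigcup_{k\ge1}D_{\tau(E)+1/k}$ therefore satisfies $\dim(X\setminus[D]_E)\le\tau(E)$. ∎

**Theorem 2(d).** We may assume $\tau(E)>0$. Choose $0<s_k<\tau(E)$ with $s_k\to\tau(E)$. We recursively construct compact transversals $S_k$, carrying nonzero measures $\mu_k$, such that
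$$I_{s_k}(\mu_k)<\infty\qquad\text{and}\qquad\mu_j([S_k]_E)=0\ \text{ for }j<k.$$

At stage $k$, apply (T2) inside a compact transversal of dimension greater than $s_k$. This gives $t>0$ and a transversal $Z$ as in Section 4, carrying a nonzero $\rho$ with $I_{s_k+t}(\rho)<\infty$. Every class meets $Z$ in at most one point. Apply Lemma 9(a), and Lemma 9(b) with $\theta=\sum_{j<k}\mu_j$. With positive probability, $S_k=S$ and $\mu_k=Q\rho$ are as required.

Now choose compact sets
$$K_j\subseteq S_j\setminus\bigcup_{k>j}[S_k]_E\qquad\text{with }\mu_j(K_j)>0 .$$
Their union is a transversal, and $s_j\le\dim K_j\le\tau(E)$. So the union has dimension $\tau(E)$.

Suppose $X$ is compact. Choose $x_j$ in the support of $\mu_j|_{K_j}$, and pass to a subsequence along which $x_j\to x_*\in X$. The measure $\mu_j$ has no atoms, and $K_j$ meets $[x_*]_E$ at most once. So there is a compact set
$$K'_j\subseteq\big(K_j\cap B(x_j,2^{-j})\big)\setminus[x_*]_E$$
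of positive $\mu_j$-measure. Then $\{x_*\}\cup\bigcup_jK'_j$ is a compact transversal of dimension $\tau(E)$. ∎

**Theorem 1.** Only countably many classes have positive Lebesgue measure. If their union is not conull, then Lebesgue measure restricted to its complement is $n$-Frostman and vanishes on every class. Parts (b) and (d) of Theorem 2 give a compact transversal of dimension $n$.

If their union is conull, some class contains a compact set of positive measure, and this set has dimension $n$. ∎

## 6. Proof of Theorem 3

Assume (i), where we may take $s>0$. A set of dimension $1$ has positive $s$-dimensional Hausdorff measure, and hence positive $H^g$-measure. So Theorem 1 gives (ii). Clearly (ii) implies (iii).

Suppose (i) fails. We construct a counterexample to (iii). The coupling below is the entropy coupling of Marton [Mar]; compare also [GMSW].

For each $s\in(0,1)$ there are arbitrarily small $r$ with $g(r)<r^s$. By monotonicity, there are arbitrarily large $n$ with $g(2^{-n})\le2^{-s(n-1)}$. So we can choose $n_1<n_2<\cdots$ with
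$$n_k\ge16^k\qquad\text{and}\qquad g(2^{-n_k})\le2^{-(1-16^{-k})n_k}.\tag{3}$$
Define
$$\Delta_k(x,y)=\frac{|\{i<n_k:x(i)\ne y(i)\}|}{n_k},\qquad xEy\iff\sup_k2^k\Delta_k(x,y)<\infty .$$
This is a $K_\sigma$ equivalence relation, and its classes are closed under finite changes.

**Every class is $H^g$-null.** Fix $x$ and an integer $m$. For large $k$, the usual bound on the size of Hamming balls shows that $\{y:\sup_j2^j\Delta_j(x,y)\le m\}$ is covered by at most $2^{n_k/2}$ cylinders of length $n_k$. By (3), $2^{n_k/2}g(2^{-n_k})\to0$. Take the union over $m$.

Now let $A$ be analytic with $H^g(A)>0$. By (T3), $A$ carries a probability $\nu$ with $\nu[\sigma]\le Cg(2^{-|\sigma|})$ for some $C\ge1$. In particular, $\nu$ vanishes on every class.

**The measure $\nu$ agrees with Lebesgue measure $\lambda$ on invariant analytic sets.** Put $p(\sigma)=\nu[\sigma1]/\nu[\sigma]$, with $p(\sigma)=1/2$ if $\nu[\sigma]=0$. Let $U_i$ be independent and uniform on $[0,1]$. Define random $x,y\in2^\omega$ recursively by
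$$x(i)=\mathbf 1[U_i<p(x{\restriction}i)],\qquad y(i)=\mathbf 1[U_i<1/2].$$
Then $x$ has law $\nu$, $y$ has law $\lambda$, and $\mathbb P(x(i)\ne y(i))=\mathbb E|p(x{\restriction}i)-\frac12|$.

By (3), the Shannon entropy of $x{\restriction}n_k$ is at least $(1-16^{-k})n_k-\log_2C$. A bit that equals $1$ with probability $p$ has entropy at most $1-(p-\frac12)^2$. The chain rule for entropy therefore gives
$$\sum_{i<n_k}\mathbb E\big(p(x{\restriction}i)-\tfrac12\big)^2\le16^{-k}n_k+\log_2C\le(1+\log_2C)\,16^{-k}n_k .$$
By Cauchy–Schwarz, $\mathbb E\,\Delta_k(x,y)\le4^{-k}\sqrt{1+\log_2C}$. Hence $\sum_k2^k\Delta_k(x,y)<\infty$ almost surely, and so $xEy$ almost surely. This proves the claim.

By Kolmogorov's zero–one law, every invariant analytic set thus has $\nu$-measure $0$ or $1$. Suppose $f:A\to2^\omega$ witnesses smoothness on $A$. Each set $\{x\in A:f(x)(i)=1\}$ is the intersection of $A$ with its own saturation, which is analytic. So it has $\nu$-measure $0$ or $1$. It follows that $f$ is constant $\nu$-almost everywhere, which is impossible because $\nu$ vanishes on every class. Hence (iii) fails. ∎

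## 7. Proof of Theorem 4

By Lusin–Novikov, there are Borel maps $f_i:X\to2^\omega$ with $R_{f(x)}\subseteq\{f_i(x):i\in\omega\}$ for all $x$. By (T3) and Lusin's theorem, some compact $Z\subseteq X$, on which $f$ and all the $f_i$ are continuous, carries a nonzero $\mu$ with $\mu[\sigma]\le h(2^{-|\sigma|})$.

If a fibre of $f|_Z$ has positive $\mu$-measure, then it has positive $H^h$-measure and hence positive $H^g$-measure, and we are done. Otherwise run the construction of Section 3, with $e$ the inclusion map. We will choose the $b_k$ growing fast enough for Lemma 5 to apply and for (4) below to hold. Write $\mu_k=Q_k\mu$ and $\nu=Q\mu$.

**Size.** Choose $n_0<n_1<\cdots$ such that $4^{k+1}h(2^{-n})\le g(2^{-n})$ for all $n\ge n_k$. We have
$$\mu_{k+1}[\sigma]-\mu_k[\sigma]=\int_{[\sigma]}Q_k\,(W_k-1)\,d\mu .$$
Here $W_k$ is independent of $Q_k$, and $0\le\mathbb E\,Q_k(x)Q_k(x')\le4^k$. The covariance of $W_k(x)$ and $W_k(x')$ is at most $3\cdot\mathbf 1_{D_k}(x,x')$. Hence
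$$\mathbb E\big(\mu_{k+1}[\sigma]-\mu_k[\sigma]\big)^2\le3\cdot4^k\,(\mu\times\mu)(D_k).$$
So we can choose the $b_k$ such that
$$V=\sum_k\ \sum_{|\sigma|\le n_k}\frac{|\mu_{k+1}[\sigma]-\mu_k[\sigma]|}{g(2^{-|\sigma|})}\quad\text{has finite expectation.}\tag{4}$$
If $n_k\le|\sigma|<n_{k+1}$, then $\mu_{k+1}[\sigma]\le4^{k+1}\mu[\sigma]\le g(2^{-|\sigma|})$. Therefore
$$\nu[\sigma]\le\mu_{k+1}[\sigma]+\sum_{j>k}|\mu_{j+1}[\sigma]-\mu_j[\sigma]|\le(1+V)\,g(2^{-|\sigma|}).$$
Thus, almost surely, every set of positive $\nu$-measure has positive $H^g$-measure.

**Avoiding $R$.** Fix $i,j$, and let $B=\{x\in Z:f_i(x){\restriction}b_j\ne f(x){\restriction}b_j\}$. Consider the random clopen subsets of $Z$
$$G_m=\big\{x\in B:\ \xi_{k,f_i(x)\restriction b_k}\in\{0,1\}\text{ for all }k\text{ with }j\le k<j+m\big\}.$$
For fixed $x\in B$, the event $x\in G_m$ has probability $2^{-m}$. It involves none of the variables that determine $Q_n(x)$. Hence $\mathbb E\,\mu_n(G_m)=2^{-m}\mu(B)$. By Fatou's lemma, $\mathbb E\,\nu(G_m)\le2^{-m}\mu(B)$, so $\nu(\bigcap_mG_m)=0$ almost surely.

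If $x\in B$ and $f_i(x)\in f(S)$, then $x\in\bigcap_mG_m$ by the definition of $S$. Taking the union over $i,j$, we conclude that almost surely, $\nu$-almost every $x$ satisfies
$$R_{f(x)}\cap f(S)\subseteq\{f(x)\}.\tag{5}$$

Fix an outcome for which this holds, $V<\infty$ and $\nu\ne0$. Choose a compact $K\subseteq S$ of positive $\nu$-measure all of whose points satisfy (5). Then $H^g(K)>0$, and $f$ is injective on $K$. By (5), $(f(x),f(x'))\notin R$ for distinct $x,x'\in K$. ∎
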